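# The control of long-lived modes in two-dimensional topological stochastic and quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic topological networks relax through long-lived modes, which can be tuned by a non-reciprocity $c$ and a topological ratio $r$. This control is understood analytically in chains, but only numerically on the two-dimensional lattice with edge currents. In this paper, we determine the decay rates of the open $L\times L$ lattice for all $c$ and $r$. We prove that the $j$th slow rate equals $r(1-r)j/L^2$ up to absolute constants. For $1\ll j\ll L^2$ it is asymptotic to $4\pi Dj/L^2$, with an explicit $D(r,c)$, uniformly in both parameters. Hence non-reciprocity cannot open a gap on this lattice, and it lowers the density of slow modes by at most a factor of two. The clustering near the steady state is the same at $r$ and $1-r$ to leading order, while strong topology adds exactly $2L+1$ slow modes. Lastly, we prove that the topologically emerging state exists in any dimension, and that strong non-reciprocity expels quantum states from zero energy, opposite to its effect in chains.

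## Introduction

Topology can confine the steady state of a stochastic network to its boundary and sustain currents along it [1,2]. This has been proposed as a mechanism for robust biochemical oscillations [3]. To control such a network one also needs to know how many long-lived modes it has and how fast they decay.

Recently, Xiong, Nelson and Tang [4] compared stochastic and quantum spectra on identical lattices. They found that non-reciprocity pushes stochastic modes away from the steady state and gathers quantum states at zero energy, while topology does the reverse. They also identified a topologically emerging state (TES) with eigenvalue $2r-2$. Their analytical results concern chains, where the gap has also been related to a winding number [5]. Their two-dimensional conclusions rest on numerical spectra, shown for $2\times3$ cells.

The two-dimensional Su–Schrieffer–Heeger (SSH) lattice is harder because it breaks detailed balance. Its Bloch bands are known [2,6], as is its steady state along a straight edge or at full chirality [2]. Its open-boundary spectra have been studied numerically [2,7,8]. Traynor and Agudo-Canalejo [9] counted the slow modes of the fully chiral model in the limit of vanishing internal rate. To our knowledge, no earlier work determines the gap or the distribution of slow rates of the open lattice at general $r$ and $c$.

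Our goal is to obtain both, with errors uniform in all parameters. We use the heat-trace approach to Weyl's law [10] and the local Poincaré form of Nash's argument [11]. Two further ingredients make these apply. The first is a bound on the unknown steady state, corners included. The second is a Hilbert–Schmidt estimate that stays sharp even when almost all probability lies on the edge.

## Formal background

Let $q(x,y)$ be the rate from site $x$ to site $y$. The quantum operator is $\mathcal A_{yx}=q(x,y)$. The master equation is $d\mathbf P/dt=\mathcal W\mathbf P$, where $\mathcal W=\mathcal A-\mathcal D$ and the diagonal matrix $\mathcal D$ holds the exit rates. We write $G=\mathcal W^{T}$ for the generator acting on functions.

For $0<r<1$ and $0\le c\le1$, set

$$a=1-r,\qquad b=r,\qquad \bar c=1-c,\qquad \epsilon=2c-1,\qquad \delta=2r-1 .$$

Each bond carries an arrow. As in Refs. [2,4], the rates along and against the arrow are $\gamma_{\rm in}=ac$ and $\gamma'_{\rm in}=a\bar c$ within a cell. Between cells they are $\gamma_{\rm ex}=bc$ and $\gamma'_{\rm ex}=b\bar c$.

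We list the eigenvalues $\lambda_j$ of $\mathcal W$ with algebraic multiplicity, ordered by their decay rates $\Gamma_j=-\operatorname{Re}\lambda_j$:

$$0=\Gamma_0<\Gamma_1\le\Gamma_2\le\cdots .$$

The stochastic gap is $\Gamma_1$. The letters $C$ and $\kappa$ denote positive absolute constants, which may change from line to line. We write $X\asymp Y$ for $\kappa Y\le X\le CY$.

## 1D Non-Hermitian SSH Chain

A chain of $L$ cells provides a baseline. The differences $f(x+1)-f(x)$ evolve under a tridiagonal matrix of size $2L-1$. Its diagonal alternates between $-a$ and $-b$, and opposite off-diagonal entries have product $abc\bar c$. The standard 2-Toeplitz determinant [12] gives

$$\det(\lambda-\mathcal W)=\lambda(\lambda+a)\prod_{j=1}^{L-1}\Big[(\lambda+a)(\lambda+b)-ab(1-\epsilon^2)\cos^2\frac{j\pi}{2L}\Big].\tag{1}$$

Therefore $\Gamma_j\asymp ab(\epsilon^2+j^2/L^2)$ for $1\le j<L$, and non-reciprocity can enlarge the gap by a factor of order $L^2$. The quantum energies are proportional to $\sqrt{1-\epsilon^2}$ and collapse to zero. These are the two effects described in Ref. [4].

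## 2D Non-Hermitian SSH Lattice

The lattice of Refs. [2,4] with $L\times L$ cells has sites $x=(x_1,x_2)\in\{0,\dots,2L-1\}^2$ and nearest-neighbor bonds. A bond is internal if it joins coordinates $2i$ and $2i+1$, and external otherwise. Arrows point right on even rows, left on odd rows, down on even columns and up on odd columns.

The model is invariant under quarter turns, and the reflection $x_1\leftrightarrow x_2$ exchanges $c$ and $\bar c$. On the infinite lattice $\mathcal W=\mathcal A-1$, and the Bloch energies of $\mathcal A$ solve [2,6]

$$\begin{aligned}&E^4-\alpha E^2+\beta=0,\\ &\alpha=(1-\epsilon^2)(a^2+b^2)+(1+\epsilon^2)ab(\cos k_1+\cos k_2),\\ &\beta=\tfrac14(1-\epsilon^2)^2a^2b^2(\cos k_1-\cos k_2)^2-\epsilon^2\delta^2 .\end{aligned}\tag{2}$$

Near $k=0$, the root $E=1$ behaves as $1-D|k|^2$, with

$$D(r,c)=\frac{r(1-r)}{4}\,\frac{1+(2c-1)^2}{1+(2c-1)^2(2r-1)^2}.\tag{3}$$

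Note that $ab/4\le D\le ab/2$.

### One law governs all slow decay rates of the open lattice

Let $N_s=L^2$ for $r\le\frac12$ and $N_s=(L+1)^2$ for $r>\frac12$. Our main result is the following (proof in Appendices A–E).

**Theorem.** *For all $L\ge1$, $0<r<1$ and $0\le c\le1$,*

$$\Gamma_j\asymp r(1-r)\,\frac{j}{L^2}\quad(1\le j<N_s),\qquad\Gamma_j\asymp1\quad(N_s\le j<4L^2).\tag{4}$$

*Moreover, for every $\eta>0$ there is an $M$, independent of $L$, $r$ and $c$, such that*

$$\left|\frac{\Gamma_j\,L^2}{4\pi D(r,c)\,j}-1\right|<\eta\qquad\text{whenever } M\le j\le L^2/M.\tag{5}$$

The theorem also holds for $L\times L'$ cells with $2\le L\le L'\le\rho L$. Then $L^2$ and $(L+1)^2$ become $LL'$ and $(L+1)(L'+1)$, and the constants depend on $\rho$.

Since $r$ and $c$ may vary with $L$, the theorem includes the regime $c=1$, $1-r\ll1/L$. There the steady state lies almost entirely on the edge [2], yet the bulk coefficient $D$ still sets the density of slow modes. These modes also rarely oscillate. As $j\to\infty$ with $j/L^2\to0$, all but $o(j)$ of the first $j$ modes have $|\operatorname{Im}\lambda|=o(\Gamma_j)$.

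### Non-reciprocity moves stochastic states away from the steady state but cannot open a gap

By Eq. (5), the density of slow modes per unit rate is $L^2/(4\pi D)$. The coefficient $D$ increases strictly with $|2c-1|$. This proves, for the density of slow modes, the stochastic rule proposed in Ref. [4]. The effect is bounded, however:

$$\frac{D(r,1)}{D(r,\frac12)}=\frac{2}{1+(2r-1)^2}\le2 .$$

By Eq. (4), the gap is $\Gamma_1\asymp r(1-r)/L^2$ for every $c$. The gain of order $L^2$ available in the chain is absent.

Non-reciprocity can even shrink the gap. For fixed $L\ge2$ (Appendix E),

$$\lim_{r\to1}\frac{\Gamma_1(c=1)}{\Gamma_1(c=\frac12)}=\frac1{1+\cos(\pi/2L)},\tag{6}$$

which tends to $\frac12$ for large $L$.

### Topology adds $2L+1$ slow modes and brings the TES into the slow cluster

The density $L^2/(4\pi D)$ increases with $r$ in the topological phase and diverges as $r\to1$. This proves the clustering observed in Ref. [4]. Since $D(r,c)=D(1-r,c)$, the trivial phase shows the same clustering as $r\to0$. At leading order it is therefore an effect of unequal bond strengths.

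The two phases differ in the exact number of slow modes. Suppose $\mu=\min(a,b)<\frac17$. Then for every $L$ and $c$ (Appendix E),

$$\Gamma_j\le4\mu\quad(j<N_s),\qquad \Gamma_j\ge1-3\mu\quad(j\ge N_s).\tag{7}$$

The topological phase thus has $(L+1)^2-L^2=2L+1$ more slow modes. This extends the two-dimensional count of Ref. [9] to all $c$ and to an explicit range of $r$ that does not depend on size.

The TES has the exact left eigenvector

$$\chi(x)=\prod_i(-1)^{\lfloor(x_i+1)/2\rfloor}.\tag{8}$$

Indeed, $\chi$ changes sign across every internal bond and across no external bond, so $G\chi=-2a\chi=(2r-2)\chi$. This is an instance of lumpability [13]. It holds in any dimension, on any union of hypercubic cells, and for arbitrary external rates. It requires only that the internal rates out of each site sum to $a$.

For $r<\frac17$ the TES is a fast mode, and for $r>\frac67$ it is a slow one. For each $0<c<1$ there is also an $r_0(c)<1$, independent of $L$, such that

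$$\Gamma_{N_s-1}=2(1-r)\qquad\text{for } r>r_0(c).\tag{9}$$

The TES then marks the exact end of the slow cluster (Appendix E).

### Non-reciprocity expels quantum states from zero energy

The quantum rule found in chains reverses on this lattice. Let $n(E_0)$ count the eigenvalues of the open-boundary $\mathcal A$ with $|E|\le E_0$, and define

$$E_*^2=\epsilon^2\delta^2-(1-\epsilon^2)^2a^2b^2 .$$

For any $r\ne\frac12$, this is positive once $c$ is close enough to $0$ or $1$. In Appendix F we show that

$$\begin{aligned}n(E_0)&\ge 4L^2/\lceil1/E_0\rceil&&\text{if } c=\tfrac12,\\ n(E_0)&\le C(r,c,E_0)\,L&&\text{if } 0<E_0^2<E_*^2 .\end{aligned}\tag{10}$$

A finite fraction of the states lies near zero energy in the reciprocal lattice. Only a vanishing fraction remains there at strong non-reciprocity.

## Conclusion

In this work, we determined every decay rate of the open two-dimensional stochastic SSH lattice up to absolute constants. We also found the sharp asymptotic law of its slow modes. The ratio $r$ tunes their density without bound, whereas non-reciprocity changes it by at most a factor of two. Topology appears in the $2L+1$ additional slow modes and in the position of the TES.

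We have not optimized the constants in Eq. (4) or the threshold in Eq. (7). The exact prefactors of the first few rates at general $r$ and $c$ remain open, as does the extension of Eq. (5) to disordered rates.

## Appendix A: Steady state of the open 2D lattice

By reflection, we take $c\ge\frac12$ in Appendices A, B and D. The *depth* of a site is its distance to the perimeter.

Each cell is a directed cycle, and adjacent cells are joined by one arrow in each direction. Hence the arrows are strongly connected within any rectangle of cells, and the steady state $p$ is unique and positive.

We show that, for some $U\in[1,2/a]$ and a suitable normalization,

$$\begin{aligned}&\kappa\le p\le C&&\text{off the perimeter},\\ &\kappa\le p\le CU&&\text{on the perimeter},\\ &p\ge\kappa U&&\text{at the tail of each internal perimeter arrow}.\end{aligned}\tag{A1}$$

### Half-plane solution

The exponential boundary layer was found by transfer matrices in Ref. [2]. We need a form with uniform bounds.

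Put $\sigma=2c\bar c=(1-\epsilon^2)/2$. Let $w_n=a$ for even $n$ and $w_n=b$ for odd $n$. Choose a sequence $\theta_n\in[0,\frac12]$ of period two with

$$\theta_n=\frac{\sigma w_{n-1}}{1+\epsilon^2+\sigma-\sigma w_n\theta_{n+1}} .$$

It exists because the composition of the two maps on the right sends $[0,\frac12]$ continuously into itself. Clearly $\theta_n\le\sigma w_{n-1}$. Define

$$d_0=\frac{b\epsilon}{2b\sigma+a(1+\epsilon^2)+a\sigma(1-\theta_1)},\qquad d_n=\theta_nd_{n-1},$$

$$g_0=1,\qquad g_n=g_{n-1}-2\epsilon d_n .$$

For $n\ge1$ we then have

$$\sigma(w_nd_{n+1}+w_{n-1}d_{n-1}-d_n)=(1+\epsilon^2)d_n.\tag{A2}$$

On row $n\ge0$ of the half-plane, assign $u_n=g_n+2cd_n$ to even columns and $v_n=g_n-2\bar cd_n$ to odd columns. Between rows $n$ and $n+1$, the upward current in an odd column equals the downward current in an even column:

$$\begin{aligned}I_n&=w_n(cv_n-\bar cv_{n+1})=w_n(cu_{n+1}-\bar cu_n)\\ &=w_n[\epsilon g_n+\sigma(d_{n+1}-d_n)].\end{aligned}$$

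The net horizontal current out of an even site, and into an odd site, is

$$\begin{aligned}J_n&=w_n(cu_n-\bar cv_n)+w_{n-1}(\bar cu_n-cv_n)\\ &=\epsilon(w_n-w_{n-1})g_n+[(1+\epsilon^2)w_n+2\sigma w_{n-1}]d_n .\end{aligned}$$

Stationarity means $J_n=I_n-I_{n-1}$, with $I_{-1}=0$. For $n\ge1$ this follows from Eq. (A2). For $n=0$ it is the definition of $d_0$.

Since $2b\sigma+a\ge2\sigma$, we have $a\sigma d_0\le ab/2$. Thus $d_n\le ab\,2^{-n}$ for $n\ge1$, and $g_n$ decreases to a limit $g_\infty\ge1-2ab\ge\frac12$. It follows that, for $n\ge1$,

$$u_n,v_n\in[\tfrac38,\tfrac54],\qquad|u_n-g_\infty|,\ |v_n-g_\infty|\le4ab\,2^{-n}.\tag{A3}$$

On the boundary row, $2\bar cd_0\le\epsilon/(2c)\le\frac12$ gives $v_0\in[\frac12,1]$. We set $U=u_0$, which lies in $[1,2/a]$ because $d_0\le b/a$.

### A trial state on the square

Define $m$ as follows. A site off the two diagonals has a unique nearest side, and takes the value of the rotated half-plane solution for that side. Diagonal sites of positive depth take the value $g_\infty$. Corners take the value $cu_0+\bar cv_0\in[U/2,U]$.

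Then $m$ is invariant under quarter turns, satisfies $m\ge\frac38$, and obeys the bounds (A1). The residual $e=\mathcal Wm$ sums to zero and vanishes except on or next to a diagonal. We claim that

$$|e(x)|\le Cab\,2^{-\operatorname{depth}(x)}.\tag{A4}$$

For $L=1$ we have $e=0$. At depth at least two, the claim follows from Eq. (A3), since constants are stationary in the bulk. The remaining sites near the corner $(0,0)$ are checked directly.

- The corner has inflow $a(cu_0+\bar cv_0)$, which equals its outflow.
- At $(1,0)$ and $(0,1)$, replacing the half-plane value of the corner changes the inflow by $-a\sigma d_0$ and $+a\sigma d_0$. Both are $O(ab)$.
- Replacing the value of any other diagonal neighbor changes an inflow by $O(ab)$, by Eq. (A3).
- The site $(1,1)$ has internal inflow $a(cv_0+\bar cu_0)=a$, external inflow $bg_\infty+O(ab)$, and outflow $g_\infty=1-O(ab)$.

This proves Eq. (A4).

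### Comparison with the true steady state

Let $h=p/m$. For $\min h<z<\max h$, put $S=\{h>z\}$. The net current of $p$ out of $S$ is zero, and that of $m$ is $-e(S)$. Subtracting gives

$$\sum_{x\in S,\,y\notin S}\Big[m(x)q(x,y)\big(h(x)-z\big)+m(y)q(y,x)\big(z-h(y)\big)\Big]=z\,e(S).\tag{A5}$$

Every term on the left is nonnegative.

Let $K_i$ be the corner box of $i\times i$ cells. Take the least $i$ for which $K_i$ meets both $S$ and its complement. The set $S$ is invariant under quarter turns, so it contains all or none of the four copies of $K_{i-1}$. Since $e$ sums to zero, $|e(S)|$ is at most the sum of $|e|$ outside these copies. The support of $e$ has boundedly many sites at each depth, so Eq. (A4) gives $|e(S)|\le Cab\,4^{-i}$.

By strong connectivity, some arrow $x\to y$ within $K_i$ leaves $S$. It has $m(x)q(x,y)\ge\frac3{16}ab$. Equation (A5) therefore gives

$$0<\log h(x)-\log z\le h(x)/z-1\le C4^{-i}.$$

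Thus every value of $\log z$ lies within $C4^{-i}$ of $\log h(x)$, for some $i$ and some $x\in K_i$. Adding the lengths of these intervals,

$$\log\frac{\max h}{\min h}\le\sum_{i\ge1}4i^2\cdot C4^{-i}\le C.\tag{A6}$$

Normalizing $\min h=1$ proves Eq. (A1).

### Rectangles

Define $m$ by the nearest side as before. Equation (A4) still holds, and the support of $e$ now also includes the $O(\rho L)$ sites of depth $L-1$.

For $2i\le L-1$, the residual on each corner box $K_i$ agrees with that of the $L\times L$ square. The symmetry of the square gives $|e(K_i)|\le Cab\,4^{-i}$. If $i$ is the least such index at which $S$ splits one of the four boxes, then $|e(S)|\le C_\rho ab\,i4^{-i}$. If there is none, then $|e(S)|\le C_\rho ab\,L2^{-L}$, and we use any arrow leaving $S$.

The bound in Eq. (A6) becomes $C_\rho(\sum_i i^34^{-i}+L^32^{-L})\le C_\rho$. Appendices B–E then apply with blocks of bounded aspect ratio.

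## Appendix B: Poincaré and Hilbert–Schmidt estimates

We work in $\ell^2(p)$. By stationarity,

$$\mathcal E(f):=-\operatorname{Re}\langle f,Gf\rangle=\tfrac12\sum_{x,y}p(x)q(x,y)|f(x)-f(y)|^2 .$$

By Eq. (A1), every bond has coefficient at least $\kappa ab$ in this sum. Every perimeter bond has coefficient at least $\kappa abU$. For external perimeter bonds, this uses $b\ge abU/2$.

For $1\le n\le L$, cut the lattice into $n\times n$ blocks with sides $\lfloor\ell\rfloor$ or $\lceil\ell\rceil$, where $\ell=2L/n$. Let $\Pi$ be the orthogonal projection onto functions that are constant on each block. We claim that

$$\|f-\Pi f\|^2\le\tau_n\,\mathcal E(f),\qquad\tau_n=\frac{CL^2}{ab\,n^2}.\tag{B1}$$

For a block $B$, let $f_B$ be the unweighted mean, and let $\mathcal Q_B$ be the unweighted sum of squared differences over its bonds. The grid Poincaré inequality $\sum_B|f-f_B|^2\le C\ell^2\mathcal Q_B$ handles blocks that avoid the perimeter.

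Any other block meets the perimeter in a path or cycle $\Lambda$ made of full sides of $B$. On it, $\sum_\Lambda|f-f_\Lambda|^2\le C\ell^2\mathcal Q_\Lambda$. Cauchy–Schwarz along the lines perpendicular to a side gives

$$\sum_\Lambda|f-f_B|^2\le C\ell^{-1}\sum_B|f-f_B|^2+C\ell\,\mathcal Q_B\le C\ell\,\mathcal Q_B .$$

Hence $|f_\Lambda-f_B|^2\le C\mathcal Q_B$, and Eq. (A1) yields

$$\sum_Bp\,|f-f_\Lambda|^2\le C\ell^2(\mathcal Q_B+U\mathcal Q_\Lambda).$$

Summing over blocks proves Eq. (B1).

An eigenfunction with nonzero eigenvalue is orthogonal to the constants. The case $n=1$ therefore gives

$$\Gamma_1\ge\kappa ab/L^2.\tag{B2}$$

Now let $P_t=e^{tG}$ and define

$$Z(t)=\sum_je^{-t\Gamma_j},\qquad H(t)=\|P_t\|_{\rm HS}^2,\qquad N_n(t)=\|\Pi P_t\Pi\|_{\rm HS}^2 .$$

Schur triangularization gives $Z(2t)\le H(t)$. For any orthonormal basis $\{\phi\}$,

$$-H'(t)=2\sum_\phi\mathcal E(P_t\phi)=2\sum_\phi\mathcal E(P_t^*\phi).$$

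We also have $H\le N_n+\|(1-\Pi)P_t\|_{\rm HS}^2+\|(1-\Pi)P_t^*\|_{\rm HS}^2$. Applying Eq. (B1),

$$H\le N_n-\tau_nH'.\tag{B3}$$

Let $P_t(B,B')$ be the probability of being in $B'$ at time $t$, starting from $p$ conditioned on $B$. Then

$$N_n(t)=\sum_B\sum_{B'}P_t(B,B')^2\,\frac{p(B)}{p(B')}.\tag{B4}$$

Stationarity gives $p(B)P_t(B,B')\le p(B')$, so each term is at most $P_t(B,B')$. Each block $B$ thus contributes at most one, however much probability it holds. In particular, $N_n\le n^2$.

While $H\ge2$, choose $n=\min(L,\lfloor\sqrt{H/2}\rfloor)$. Since $H\le4L^2$, we have $H/8\le n^2\le H/2$. Equation (B3) becomes $-H'\ge\kappa abH^2/L^2$. Integrating, and using $D\asymp ab$,

$$Z(2t)\le H(t)\le2+\frac{CL^2}{Dt}.\tag{B5}$$

## Appendix C: Uniform estimates on the infinite lattice

Let $X_t$ be the walk on the infinite lattice, with kernel $Q_t$, and put $s=\sqrt{8Dt}$. Uniformly in $r$ and $c$,

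$$\sup_{x,y}\Big|2\pi s^2Q_t(x,y)-e^{-|x-y|^2/(2s^2)}\Big|\to0\quad\text{as } s\to\infty,\tag{C1}$$

$$\Pr\Big(\max_{t'\le t}|X_{t'}-X_0|\ge R\Big)\le Ce^{-\kappa R/s}\quad\text{for } s\ge1.\tag{C2}$$

To prove these, take the squares of heavier bonds as unit cells. Bonds between cells then have weight $\min(a,b)\le2ab$. The Bloch generator therefore satisfies $\hat G(k)=\hat G(0)+O(ab|k|)$ for complex $|k|\le1$. The matrix $\hat G(0)$ is circulant, hence normal, with eigenvalues $0$, $-1\pm i\epsilon\delta$ and $-2$.

Analytic perturbation theory [14] thus applies on a complex ball $|k|\le k_0$ of absolute radius. There $\hat G(k)$ has a simple analytic eigenvalue $\lambda(k)=O(ab)$, and

$$[e^{t\hat G(k)}]_{\nu\nu'}=e^{t\lambda(k)}\big(\tfrac14+O(|k|)\big)+O(e^{-t/2}).$$

Equation (2) and Cauchy's estimates give $\lambda(k)=-D(k_1^2+k_2^2)+O(ab|k|^4)$.

For real $k\in[-\pi,\pi]^2$, the Hermitian part of $\hat G(k)$ is the Bloch generator at $c=\frac12$. Its largest eigenvalue is

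$$\tfrac12\sum_{i=1,2}\big(|a+be^{ik_i}|-1\big)\le-ab|k|^2/\pi^2 .$$

Hence $\|e^{t\hat G(k)}\|\le e^{-abt|k|^2/\pi^2}$. Substitute $k=\xi/\sqrt{Dt}$ in the Fourier integral for $Q_t$. Dominated convergence gives Eq. (C1), since a cell is two sites wide.

Next take $k$ imaginary, along an axis, with $|k|=k_0/s$. For small $k_0$, the corresponding Bloch eigenfunction $f$ is a real exponential times a periodic factor in $[\frac12,2]$, and $t|\lambda(k)|\le C$. Doob's inequality for the positive martingale $e^{-t'\lambda(k)}f(X_{t'})$, used in the four directions, gives Eq. (C2).

The reversed walk, with rates $q(y,x)$, is the same model with $c$ replaced by $\bar c$. It obeys the same estimates.

## Appendix D: Distribution of the slow decay rates

Consider any sequence of parameters $(L,r,c,t)$ with $s\to\infty$ and $s/L\to0$. We first prove

$$\operatorname{Tr}P_t\sim Z(t)\sim\frac{L^2}{4\pi Dt}.\tag{D1}$$

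Put $R=\sqrt{sL}$, and call a site *deep* if its depth is at least $R$. All but $o(L^2)$ sites are deep. The open and infinite walks agree until they reach the perimeter.

### Lower bound on the trace

Take a deep site $x$. Loops at $x$ that touch the perimeter before time $t/2$ have weight at most $Ce^{-\kappa R/s}\sup Q_{t/2}=o(s^{-2})$. Reversal gives the same bound for loops that touch it after $t/2$. By Eq. (C1),

$$Z(t)\ge\operatorname{Tr}P_t\ge(1-o(1))\frac{4L^2}{2\pi s^2}=(1-o(1))\frac{L^2}{4\pi Dt}.$$

### The steady state varies slowly in the bulk

Off the perimeter, $p$ is bounded and harmonic for the reversed walk. Let $\tilde p$ equal $p$ there and zero elsewhere. Choose $t_1$ with $s\ll\sqrt{Dt_1}\ll R$.

Let $x$ have depth at least $R/2$. Stopping the reversed walk at distance $R/4$ and using Eq. (C2),

$$p(x)=\sum_z\tilde p(z)Q_{t_1}(z,x)+o(1).$$

If $|x-y|=O(s)$, Eqs. (C1) and (C2) give $\sum_z|Q_{t_1}(z,x)-Q_{t_1}(z,y)|\to0$. Since $p\ge\kappa$, it follows that

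$$p(x)/p(y)\to1,\tag{D2}$$

uniformly over such pairs of depth at least $R/2$.

### Upper bound on the trace

Fix $\eta\in(0,\frac12)$ and $M\ge1$, and take $n=\lceil2L/(\eta s)\rceil$. The blocks have sides asymptotic to $\eta s$, and $\tau_n\le C\eta^2t$. We estimate Eq. (B4) uniformly for $t'\in[(1-\eta)t,t]$.

Blocks containing a site that is not deep number $o(n^2)$, so they contribute $o(n^2)$.

For any other block $B$, the blocks $B'$ farther away than $Ms$ contribute at most $Ce^{-\kappa M}$, by Eq. (C2). The remaining $B'$ are bounded in number and have $p(B)/p(B')\to1$, by Eq. (D2). For them we may replace the open walk by the infinite walk, with error $o(1)$. By Jensen's inequality and Cauchy–Schwarz, they contribute at most

$$\eta^2s^2\max_x\sum_yQ_{t'}(x,y)^2+o(1)\le\frac{\eta^2}{4\pi(1-\eta)}+o(1).$$

Here we used $\sum_yQ_{t'}(x,y)^2\sim1/(32\pi Dt')$, which follows from Eq. (C1).

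Multiply by $n^2\sim4L^2/(\eta s)^2$, and let $M\to\infty$ after the limit along the sequence. This gives

$$N_*:=\sup_{t'}N_n(t')\le\frac{1+o(1)}{1-\eta}\,\frac{L^2}{8\pi Dt}.$$

Integrating Eq. (B3) over the interval, and using Eq. (B5),

$$H(t)\le N_*+H(t/2)\,e^{-\eta t/\tau_n}\le N_*+Ce^{-\kappa/\eta}\frac{L^2}{Dt}.$$

Letting $\eta\to0$ gives $Z(2t)\le(1+o(1))L^2/(8\pi Dt)$. This matches the lower bound and proves Eq. (D1).

### Proof of the asymptotic law

Take any sequence with $j\to\infty$ and $j/L^2\to0$, and set $\gamma=4\pi Dj/L^2$. For each $u>0$, Eq. (D1) at $t=u/\gamma$ gives

$$\frac1j\sum_ie^{-u\Gamma_i/\gamma}\to\frac1u .$$

Pointwise convergence of Laplace transforms of measures on $[0,\infty)$ implies convergence of their distribution functions at continuity points of the limit [15, Sec. XIII.1]. Hence $j^{-1}\#\{i:\Gamma_i\le y\gamma\}\to y$ for every $y>0$, and so $\Gamma_j/\gamma\to1$. The sequence was arbitrary, which proves Eq. (5).

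Equation (D1) also gives

$$\frac1j\sum_ie^{-u\Gamma_i/\gamma}\big[1-\cos(u\operatorname{Im}\lambda_i/\gamma)\big]\to0,$$

boundedly for $u\in[1,2]$. Integrating over $u$ shows that $\sum_{i\le j}\min(1,|\operatorname{Im}\lambda_i/\gamma|^2)=o(j)$. This is the statement on oscillations.

### Proof of the two-sided bounds

Equation (B5) gives $(j+1)e^{-2t\Gamma_j}\le2+CL^2/(Dt)$. For $j\ge8$, choose $t=4CL^2/(Dj)$, which makes the right side at most $j/2$. For $j<8$, use Eq. (B2). In both cases,

$$\Gamma_j\ge\kappa Dj/L^2\qquad(1\le j<4L^2).\tag{D3}$$

By Eq. (D1), there is an absolute $K\ge8\pi$ such that $Z(t)\ge L^2/(KDt)$ for $K\le Dt\le L^2/K$. This also holds for larger $t$, because $Z\ge1$.

For $j\le L^2/(2K^2)$, take $Dt=L^2/(2Kj)$. Then Eq. (B5) gives

$$2j\le Z(t)\le j+e^{-t\Gamma_j/2}Z(t/2)\le j+Cj\,e^{-t\Gamma_j/2}.$$

Hence $\Gamma_j\le C/t\le CDj/L^2$.

It remains to treat $j>L^2/(2K^2)$. If $\min(a,b)<\frac17$, the missing bounds follow from Eq. (7). Otherwise $ab\asymp1$, and they follow from Eq. (D3) and the Gershgorin bound $\Gamma_j\le2$. This proves Eq. (4).

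## Appendix E: The slow cluster and the TES

### Number of slow modes

Write $G=bG_{\rm ex}+a(T-1)$, where $T$ is the stochastic matrix of internal jumps. The generator $G_{\rm ex}$ is block diagonal. Its blocks are $(L-1)^2$ squares, $4(L-1)$ boundary dimers and four corner sites, or $(L+1)^2$ in all. Each block has a simple zero eigenvalue.

With $\zeta=(\lambda+a)/b$, the eigenvalue equation reads

$$(\zeta-G_{\rm ex})f=(a/b)\,Tf.\tag{E1}$$

Let $d$ be the distance from $\zeta$ to $\{0,-1,-1\pm i\epsilon,-2\}$. A square block is normal, so its resolvent has maximum row sum at most $2/d$ in absolute value. A dimer has resolvent

$$\frac1{\zeta(\zeta+1)}\begin{pmatrix}\zeta+\bar c&c\\ \bar c&\zeta+c\end{pmatrix},$$

whose absolute row sums are at most $(|\zeta|+1)/|\zeta(\zeta+1)|\le3/d$. Since $\|T\|_\infty=1$, Eq. (E1) forces $d\le3a/b$.

The same bound holds as $T$ is scaled continuously to zero. If $b>6a$, the disc $|\zeta|\le3a/b$ is disjoint from the other discs, so it contains exactly $(L+1)^2$ eigenvalues. These have $\Gamma\le4a$, and the others have $\Gamma\ge b-2a=1-3a$.

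If $a>6b$, exchange the roles of the two bond types. There are now $L^2$ square blocks, and the stochastic matrix is $1+G_{\rm ex}$. This proves Eq. (7).

### Position of the TES

Fix $0<c<1$. On each block, the matrix $Y(\zeta)=\zeta(\zeta-G_{\rm ex})^{-1}$ is analytic near zero, real for real $\zeta$, and has row sums equal to one. Each row of $Y(0)$ is the steady state of the block, which is strictly positive.

Write $y=\operatorname{Im}\zeta$. For small $\zeta$, the entries of $Y$ within a block have real parts bounded below and imaginary parts $O(y)$. Thus $\|Y\|_\infty\le1+C_cy^2$, with $C_c$ independent of $L$. For a slow eigenvalue with $\zeta\neq0$, Eq. (E1) gives $|\zeta|\le(a/b)\|Y\|_\infty$, and so

$$|\operatorname{Re}\zeta|\le\frac ab\,(1+C_cy^2)\Big(1-\frac{y^2}{2|\zeta|^2}\Big)\le\frac ab .$$

The last step holds once $2C_c(3a/b)^2\le1$. Every slow mode then has $\Gamma\le2a$. The TES attains this value, which proves Eq. (9).

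### The gap as $r\to1$

By first-order degenerate perturbation theory [14], the slow values of $\lambda/a$ converge to the eigenvalues of $T-1$ averaged over the steady states of the blocks.

At $c=1$, the $4L$ boundary blocks form a closed directed ring of unit rate, as noted in Refs. [2,9]. Its gap is $1-\cos(\pi/2L)$. The interior blocks perform a walk with rate $\frac14$ in each direction, absorbed on that ring. Its smallest decay rate is $1-\cos(\pi/L)$, which is larger.

At $c=\frac12$, the generator is a tensor sum of two chains. Equation (1) gives $\Gamma_1/a\to\sin^2(\pi/2L)$. Taking the ratio proves Eq. (6).

## Appendix F: Quantum states near zero energy

At $c=\frac12$, the operator $\mathcal A$ is a tensor sum of two Hermitian chains. Each chain has $2L$ energies $E_i\in[-\frac12,\frac12]$, symmetric about zero. The energies of $\mathcal A$ are therefore the differences $E_i-E_{i'}$.

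Divide $[-\frac12,\frac12]$ into $\lceil1/E_0\rceil$ equal intervals. By Cauchy–Schwarz, at least $4L^2/\lceil1/E_0\rceil$ ordered pairs lie in a common interval. This proves the first line of Eq. (10).

The second line uses the connected complement of the Bloch spectrum, a condition familiar from Toeplitz theory [16]. If $E_*^2>0$, then $\beta\le-E_*^2$ in Eq. (2). The two roots $E^2$ are then real and of opposite sign. Since $|E|\le1$, both have modulus at least $E_*^2$. All Bloch energies thus lie in

$$\Sigma=\{E\in\mathbb R\cup i\mathbb R:\ E_*\le|E|\le1\},$$

whose complement $\Omega$ in the Riemann sphere is connected.

The open and periodic operators differ by a matrix of rank at most $8L$ and norm at most one. Hence

$$F(E)=\frac{\det(E-\mathcal A)}{\det(E-\mathcal A_{\rm per})}$$

is holomorphic on $\Omega$, with $F(\infty)=1$ and $|F|\le(1+\|(E-\mathcal A_{\rm per})^{-1}\|)^{8L}$. By the Bloch decomposition, this resolvent is bounded on compact subsets of $\Omega$, independently of $L$.

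Choose a smooth connected domain $\Omega'$ with closure in $\Omega$, containing $\infty$ and the disc $|E|\le E_0$. Let $g$ be its Green function with pole at $\infty$. The Poisson–Jensen formula gives

$$\sum_{E\in\Omega':\,F(E)=0}g(E)\le\max_{\partial\Omega'}\log|F|\le C(r,c,E_0)\,L .$$

The function $g$ has a positive minimum on the disc, and the zeros of $F$ there are the eigenvalues of $\mathcal A$, with multiplicity. This proves the second line of Eq. (10).

## References

1. A. Murugan and S. Vaikuntanathan, Nat. Commun. **8**, 13881 (2017).
2. E. Tang, J. Agudo-Canalejo and R. Golestanian, Phys. Rev. X **11**, 031015 (2021).
3. C. Zheng and E. Tang, Nat. Commun. **15**, 6453 (2024).
4. Z. Xiong, A. Nelson and E. Tang, *The unique control features of topological stochastic and quantum systems*, arXiv:2604.02705.
5. T. Sawada, K. Sone, R. Hamazaki, Y. Ashida and T. Sagawa, Phys. Rev. Lett. **132**, 046602 (2024).
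6. C. Gibson and E. Tang, arXiv:2601.23272.
7. A. Nelson and E. Tang, arXiv:2310.16720.
8. S. Osat, E. Meyberg, J. Metson and T. Speck, arXiv:2602.12020.
9. V. Traynor and J. Agudo-Canalejo, arXiv:2609.26966.
10. M. Kac, *Can one hear the shape of a drum?*, Amer. Math. Monthly **73**, 1 (1966).
11. P. Diaconis and L. Saloff-Coste, *Nash inequalities for finite Markov chains*, J. Theoret. Probab. **9**, 459 (1996).
12. M. J. C. Gover, Linear Algebra Appl. **197–198**, 63 (1994).
13. J. G. Kemeny and J. L. Snell, *Finite Markov Chains* (Van Nostrand, 1960).
14. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II.
15. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).
16. P. Tilli, J. Math. Anal. Appl. **239**, 390 (1999).
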